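\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\sg}{\mathfrak{s}} \nc{\ngo}{\mathfrak{n}} \nc{\ug}{\mathfrak{u}} \nc{\ag}{\mathfrak{a}}
\nc{\hg}{\mathfrak{h}} \nc{\dg}{\mathfrak{d}} \nc{\tg}{\mathfrak{t}} \nc{\pg}{\mathfrak{p}}
\nc{\mg}{\mathfrak{m}} \nc{\Ss}{\mathsf{S}} \nc{\PS}{\mathcal{P}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac12}
\nc{\RS}{\sigma_{\operatorname{Ric}}}
\DeclareMathOperator{\Ric}{Ric} \DeclareMathOperator{\ad}{ad} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym} \DeclareMathOperator{\Id}{Id} \DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\diag}{diag} \DeclareMathOperator{\vspan}{span} \DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
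\newtheorem{teointro}{Theorem}
\renewcommand{\theteointro}{\Alph{teointro}}
\newtheorem{corointro}[teointro]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title{Ricci signatures of solvable Lie groups and polystable flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Ricci signatures of left-invariant metrics on an arbitrary solvable Lie group, unimodular or not, by a stability condition for flags in its Lie algebra, up to an error bounded in terms of the Killing form. The description is exact for completely solvable groups, for groups of real type with abelian nilradical, and for all Heintze groups. An example with two-step nilradical shows that the error cannot be removed in general: the set of signatures can depend on the size of the imaginary parts of the roots.
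\end{abstract}

\maketitle

\section{Introduction}

Since Milnor's survey \cite{Mil76}, a basic question about a connected Lie group $\mathsf G$ has been to find the set $\RS(\mathsf G)$ of signatures $(s^-,s^0,s^+)$ of the Ricci tensors of its left-invariant Riemannian metrics. Arroyo and Lafuente \cite{AL20} answered it for nilpotent groups. They remarked that for solvable groups, even deciding whether $\Ric<0$ occurs might be out of reach.

This article treats solvable groups. Let $\Ss$ be a connected solvable Lie group of dimension $n\geq1$, with Lie algebra $\sg$, nilradical $\ngo$ and Killing form $B$. Put $\tau(X):=\tr\ad X$. We call $H\in\sg$ \emph{admissible} if $\tau(H)>0$, or if $\tau=0$ and $H=0$.

For an $\RR$-diagonalisable endomorphism $A$ of $\sg$, let $F_A^t$ and $F_A^{>t}$ be the sums of its eigenspaces with eigenvalue $\geq t$ and $>t$, respectively. Such a family $F=F_A$ is a \emph{filtration} if $[F^s,F^t]\subset F^{s+t}$ for all $s,t\in\RR$. Its \emph{weight} at $H\in F^0$ is
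\[
 w_H(F):=\sum_t t\,\tr\big(\ad H|_{F^t/F^{>t}}\big)=\tr(A\ad H).
\]

\begin{definition}
A \emph{triple} $(H,W,U)$ consists of an admissible vector $H$ and two subspaces with $H\in W\subset U\subset\sg$. Its \emph{type} is $(\dim W,\dim U/W,\dim\sg/U)$. A filtration is \emph{adapted} to it if $W\subset F^0$ and $F^{>0}\subset U$. The triple is \emph{polystable} if every adapted filtration satisfies $w_H(F)\geq0$, with equality only if $F=F_D$ for an $\RR$-diagonalisable derivation $D$ with $DW=0$ and $D\sg\subset U$. We write $\PS(\sg)$ for the set of types of polystable triples.
\end{definition}

The group $\Ss$ is of \emph{real type} if $\ad X$ has an eigenvalue with non-zero real part for every $X\notin\ngo$. It is a \emph{Heintze group} if $\sg=\RR T\oplus\ngo$ and all eigenvalues of $\ad T|_\ngo$ have positive real part. By \cite{Hei74}, these are the groups with a left-invariant metric of negative sectional curvature. Finally, let $\iota$ be the number of non-positive eigenvalues of the form induced by $B$ on $\sg/\ngo$.

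\begin{teointro}\label{thm_main}
Let $\Ss$ be a connected solvable Lie group.
\begin{enumerate}
\item[(a)] We have $\RS(\Ss)=\PS(\sg)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\iota=0$, which holds for all completely solvable groups;
\item[(ii)] $\Ss$ is of real type and $\ngo$ is abelian;
\item[(iii)] $\Ss$ is a Heintze group.
\end{enumerate}
\item[(b)] In general, for every $(s^-,s^0,s^+)\in\RS(\Ss)$ there is $(p^-,p^0,p^+)\in\PS(\sg)$ with
\[
 p^--\iota\leq s^-\leq p^-,\qquad p^+\leq s^+\leq p^++\iota .
\]
Conversely, every element of $\PS(\sg)$ is related in this way to an element of $\RS(\Ss)$.
\end{enumerate}
\end{teointro}

The flat metrics on the Euclidean motion group of the plane show that (a) needs some hypothesis. One might hope that real type suffices. This is false as soon as the nilradical is allowed to be two-step nilpotent.

\begin{teointro}\label{thm_counter}
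There is a solvable Lie group of real type, with two-step nilpotent nilradical of codimension two, for which $(4,0,n-4)\in\RS(\Ss)\setminus\PS(\sg)$. If the imaginary parts of its roots are multiplied by a sufficiently small positive number, the resulting group has no left-invariant metric with $s^-=4$.
\end{teointro}

We do not obtain an exact description for all solvable groups, and we do not know whether $\iota$ is the optimal error in Theorem \ref{thm_main}(b).

The set $\PS(\sg)$ can often be computed by linear algebra. The \emph{roots} $\lambda:\sg\to\CC$ are the diagonal entries of a triangular form of the adjoint representation on $\sg_\CC$. They include $0$, and their common kernel is $\ngo$. For a root $\lambda$ put
\begin{align*}
 Z_\lambda&:=\{v\in\sg_\CC : [X,v]=\lambda(X)v\text{ for all }X\},\\
 C_\lambda&:=\{f\in\sg_\CC^* : f([X,Y])=\lambda(X)f(Y)-\lambda(Y)f(X)\text{ for all }X,Y\}.
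\end{align*}
Let $z_\lambda$ and $c_\lambda$ be their dimensions, and $a_\lambda$ the rank of the pairing between them. Let $\Sigma(H)$ be the set of $(s^-,s^0,s^+)\in\mathbb Z_{\geq0}^3$ with sum $n$ for which there are integers $0\leq k_\lambda=k_{\bar\lambda}\leq a_\lambda$, vanishing unless $\Rea\lambda(H)=0$, such that $s^0\geq\sum_\lambda k_\lambda$ and
\[
 s^-\geq c_\lambda-k_\lambda\ \text{ if }\Rea\lambda(H)\geq0,\qquad
 s^+\geq z_\lambda-k_\lambda\ \text{ if }\Rea\lambda(H)\leq0 .
\]

\begin{corointro}\label{cor_formula}
Let $\Ss$ be as in Theorem \ref{thm_main}(a). If $\Ss$ is two-step solvable or unimodular, then $\RS(\Ss)$ is the union of the sets $\Sigma(H)$ with $H$ admissible.
\end{corointro}

The union is finite, since only the signs of the numbers $\Rea\lambda(H)$ matter. For a nilpotent group the only root is $0$, and setting $r=a_0-k_0$ gives the main theorem of \cite{AL20}. Without the extra hypothesis we still have an explicit answer when $s^-$ is large.

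\begin{corointro}\label{cor_trace}
Let $\Ss$ be as in Theorem \ref{thm_main}(a). Let $d_\sg$ be the minimal number of generators of $\sg$. Let $p_\sg$ be the largest dimension of a subspace $U$ for which there is an admissible $H$ with $\tr(\ad H|_I)>0$ for all non-zero nilpotent ideals $I\subset U$. Then every metric has $s^-\leq p_\sg$, and every signature with $s^-\geq d_\sg$ and $s^-+s^0\leq p_\sg$ occurs. On a Heintze group, a signature occurs if and only if $s^-\geq d_\sg$.
\end{corointro}

Besides \cite{AL20}, the closest earlier work is Dotti's solution for unimodular two-step solvable groups \cite{Dot82}. The problem was solved in dimension three by Milnor \cite{Mil76}, in dimension four by Kremlev and Nikonorov \cite{KrN}, and for two non-unimodular families in \cite{HTT}. Ricci spectra on a class of two-step solvable groups are described in \cite{DP26}. Nikonorov \cite{Nik} proved that $s^-\geq2$ on non-unimodular solvable groups. The signature $(n,0,0)$ is studied in \cite{NN15,DL19,LW19}, and the trace obstruction to it coming from abelian ideals can be found in \cite{Li26}.

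As in \cite{AL20}, we start from the relation between the Ricci curvature and a moment map \cite{Heb98,Lau06}, and from the ideas of Kempf and Ness \cite{KN79}. Our stability condition is modelled on King's \cite{Kin94}, and we encode $W$ and $U$ by framing vectors as is done for quiver varieties \cite{Nak94}. The new difficulty is the mean curvature term of the Ricci tensor, which is not part of the moment map. We deal with it by passing to a Schur complement, and we show that this complement still satisfies the basic inequality of a moment map (Lemma \ref{lem_key}). That inequality gives one inclusion directly. It also gives the compactness needed to prove the other by degree theory.

Section \ref{sec_Ric} contains the inequality and the first inclusion. Theorem \ref{thm_counter} is proved in Section \ref{sec_counter}. After some estimates in Section \ref{sec_est}, we prove Theorem \ref{thm_main} in Section \ref{sec_proof} and the corollaries in Section \ref{sec_explicit}.

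\section{The Ricci curvature of solvmanifolds}\label{sec_Ric}

Fix a scalar product on $\sg$ and use it to identify symmetric forms with symmetric endomorphisms. We write $\la E,E'\ra=\tr E^tE'$ and $\sym E=\unm(E+E^t)$. The mean curvature vector $H$ is defined by $\la H,\cdot\ra=\tau$, and it is admissible. By \cite[7.38]{Bes87}, for any orthonormal basis $\{e_i\}$,
\begin{equation}\label{eqn_Ric}
\begin{gathered}
 \Ric=M-\unm B-\sym(\ad H),\\
 M(X,X)=-\unm|\ad X|^2+\tfrac14\sum_{i,j}\la[e_i,e_j],X\ra^2 .
\end{gathered}
\end{equation}
Let $\mu$ denote the bracket and $\mu_{ij}^k$ its structure constants. If $Ae_i=a_ie_i$, then
\begin{equation}\label{eqn_mm}
 \tr MA=\unm\sum_{i<j,\,k}d_{ij}^k\,|\mu_{ij}^k|^2,\qquad d_{ij}^k:=a_k-a_i-a_j .
\end{equation}
The same holds for unitary bases of $\sg_\CC$. The family $F_A$ is a filtration if and only if $d_{ij}^k\geq0$ whenever $\mu_{ij}^k\neq0$. In that case $F_A^{>0}$ consists of $\ad$-nilpotent elements, so $F_A^{>0}\subset\ngo$. For the same reason, the image of an $\RR$-diagonalisable derivation lies in $\ngo$.

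For $Y\perp\ngo$ and $X\in\sg$, formula \eqref{eqn_Ric} gives
\begin{equation}\label{eqn_top}
\begin{aligned}
 \Ric(Y,Y)&=-\unm\big(|\ad Y|^2+B(Y,Y)\big)=-|\sym\ad Y|^2,\\
 \Ric(H,X)&=-\unm\big(\la\ad H,\ad X\ra+B(H,X)\big)=-\la\sym\ad H,\sym\ad X\ra .
\end{aligned}
\end{equation}
If $H\neq0$ and $D$ is the restriction of $|H|^{-1}\ad H$ to the unimodular ideal $\ker\tau$, it also gives
\begin{equation}\label{eqn_ker}
 \Ric|_{\ker\tau}=\Ric_{\ker\tau}+\unm[D,D^t]-|H|\sym D .
\end{equation}

To treat all parts of Theorem \ref{thm_main} together, we fix an ideal $\ug$ and a symmetric bilinear form $G$ on $\sg$ as in one of three settings:
\begin{enumerate}
\item[(I)] $\sg$ is arbitrary, $\ug=\ker\tau$, and $G$ is positive semi-definite with radical $\ngo$;
\item[(II)] $\sg$ is of real type, $\ug=\ngo$ is abelian, and $G=B$;
\item[(III)] $\Ss$ is a Heintze group, $\ug=\ngo$, and $G=B$.
\end{enumerate}
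Put $R:=\Ric+\unm(B-G)$ and $\ag:=\ug^\perp$. Then $H\in\ag$, and $R$ is negative definite on $\ag$ by \eqref{eqn_top}. Define forms on $\ug$ by
\[
 C(X,X):=\max_{Y\in\ag}\big(2R(X,Y)+R(Y,Y)\big)\geq0,\qquad R^\theta:=R|_\ug+\theta C\quad(0\leq\theta\leq1),
\]
and extend them by zero on $\ag$. Since $R^1$ is the Schur complement of $R|_\ag$, the signatures satisfy
\begin{equation}\label{eqn_schur}
 \sigma(R)=(\dim\ag,0,0)+\sigma(R^1|_\ug).
\end{equation}

In the next two lemmas, $A$ is a symmetric endomorphism such that $A\ag=0$ and $F=F_A$ is a filtration. We take an orthonormal eigenbasis compatible with $\sg=\ag\oplus\ug$ and put $m:=2\tr MA$. By \eqref{eqn_mm} we have $m\geq0$, with equality if and only if $A$ is a derivation.

\begin{lemma}\label{lem_cauchy}
If an endomorphism $E$ preserves every $F^t$, then
\[
 \sum_{a_i<0}|a_i|\,\la\ad e_i,E\ra^2\leq m\,|E|^2 .
\]
\end{lemma}

\begin{proof}
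Let $N$ be the left-hand side and $E_j^k:=\la Ee_j,e_k\ra$. Put $x_i:=|a_i|\la\ad e_i,E\ra$ if $a_i<0$, and $x_i:=0$ otherwise. Then
\[
 N=\sum_{a_i<0}\frac{x_i^2}{|a_i|}=\sum_{i<j,\,k}\mu_{ij}^k\,(x_iE_j^k-x_jE_i^k).
\]
If $x_iE_j^k\neq0$, then $a_k\geq a_j$ and so $d_{ij}^k\geq|a_i|>0$. Omitting terms with zero numerator, the Cauchy--Schwarz inequality gives
\[
 N^2\leq m\sum_{i<j,\,k}\frac{(x_iE_j^k-x_jE_i^k)^2}{d_{ij}^k}
 =m\sum_{i,j,k}\frac{(x_iE_j^k)^2}{d_{ij}^k}-m\sum_{i,j,k}\frac{x_iE_i^k\,x_jE_j^k}{d_{ij}^k}.
\]
The first sum on the right is at most $N|E|^2$. In the second we have $d_{ij}^k=\unm(d_{ii}^k+d_{jj}^k)$ with $d_{ii}^k,d_{jj}^k>0$. It therefore equals
\[
 \sum_k\int_0^\infty\Big(\sum_i x_iE_i^k\,e^{-s\,d_{ii}^k/2}\Big)^2ds\ \geq\ 0 .
\]
Hence $N^2\leq mN|E|^2$.
\end{proof}

\begin{lemma}\label{lem_key}
Suppose that $R^\theta\geq0$ on $(F^0)^\perp$. Then $\tr R^\theta A+w_H(F)\geq0$, and equality implies that $A$ is a derivation.
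\end{lemma}

\begin{proof}
Put $\gamma:=\sum_{a_i<0}|a_i|G(e_i,e_i)\geq0$ and $\Gamma:=\sum_{a_i<0}|a_i|C(e_i,e_i)$. Since $G$ vanishes on $F^{>0}$ and $C\geq0$, formula \eqref{eqn_Ric} gives
\[
 \tr R^\theta A+w_H(F)\geq\unm(m+\gamma)-\Gamma .
\]
We show that $\Gamma\leq\unm(m+\gamma)$, with strict inequality if $m>0$.

\emph{Setting} (I). If $H=0$, then $\ag=0$ and $\Gamma=0$. Otherwise $\ag=\RR H$, and by \eqref{eqn_top}
\[
 C(X,X)=\frac{\big(\la\ad X,\ad H\ra+G(X,H)\big)^2}{2\rho},\qquad \rho:=|\ad H|^2+G(H,H).
\]
The triangle inequality, Lemma \ref{lem_cauchy} and the Cauchy--Schwarz inequality for $G$ yield
\[
 \sqrt{2\rho\,\Gamma}\leq\sqrt m\,|\ad H|+\sqrt{\gamma\,G(H,H)}\leq\sqrt{(m+\gamma)\rho}.
\]
If $\gamma>0$, the first inequality is strict, because a vector in $\ug\setminus\ngo$ is independent of $H$ modulo $\ngo$. If $\gamma=0<m$, the second is strict, because $G(H,H)>0$.

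\emph{Setting} (II). Let $\{Y_r\}$ be the chosen basis of $\ag$ and $P$ the orthogonal projection onto $F^0$. Note that $[\ag,\ag]\subset F^0$. So for $a_i<0$ and $Y\in\ag$, formulae \eqref{eqn_Ric} and \eqref{eqn_top} give
\begin{align*}
 2R(e_i,Y)&=-\sum_r\la[Y,Y_r],P[e_i,Y_r]\ra,\\
 R(Y,Y)&=-\unm\sum_r|[Y,Y_r]|^2-|\sym(\ad Y|_\ngo)|^2 .
\end{align*}
Completing the square, $C(e_i,e_i)\leq\unm\sum_r|P[e_i,Y_r]|^2$. This is strict if $C(e_i,e_i)>0$, because $\sym(\ad Y|_\ngo)\neq0$ for $Y\neq0$. Each structure constant in $P[e_i,Y_r]$ appears in \eqref{eqn_mm} with a coefficient $d_{ij}^k\geq|a_i|$. Hence $\Gamma=0$ or $\Gamma<\unm m$.

\emph{Setting} (III). We show that $F^0=\sg$, so that $\Gamma=0$. Otherwise $F^0\cap\ngo$ is a proper subalgebra of the nilpotent algebra $\ngo$. Then the orthogonal complement $E$ of $(F^0\cap\ngo)+[\ngo,\ngo]$ in $\ngo$ is non-zero, and $E\perp F^0$. For $X\in E$, formula \eqref{eqn_top} gives
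\[
 C(X,X)\leq|\sym(\ad X|_\ngo)|^2=\unm\big|\ad X|_\ngo\big|^2=-\Ric_\ngo(X,X).
\]
So by \eqref{eqn_ker}, $R^\theta\leq\unm[D,D^t]-|H|\sym D$ on $E$. Since $E$ is $D^t$-invariant, the trace over $E$ of $[D,D^t]$ is non-positive and that of $\sym D$ is positive. This contradicts $R^\theta\geq0$ on $E$.
\end{proof}

Let $E^-$ and $E^0$ be the sum of the negative eigenspaces and the kernel of $R^1|_\ug$. We call $(H,\ \ag\oplus E^-,\ \ag\oplus E^-\oplus E^0)$ the \emph{triple of the scalar product}. By \eqref{eqn_schur}, its type is $\sigma(R)$.

\begin{proposition}\label{prop_nec}
The triple of any scalar product is polystable.
\end{proposition}

\begin{proof}
Let $F$ be adapted to this triple $(H,W,U)$, and write $F=F_A$ with $A$ symmetric. As $\ag\subset F^0$ and $\ag\perp F^{>0}$, we have $A\ag=0$. Also $R^1\geq0$ on $(F^0)^\perp\subset W^\perp$, so Lemma \ref{lem_key} applies. An eigenvector $v$ of $R^1$ with negative eigenvalue lies in $F^0$, so $\la Av,v\ra\geq0$. One with positive eigenvalue is orthogonal to $F^{>0}$, so $\la Av,v\ra\leq0$. In both cases equality forces $Av=0$. Thus $w_H(F)\geq-\tr R^1A\geq0$. If $w_H(F)=0$, then $A$ is a derivation vanishing on $W$ and on $U^\perp$, and so $A\sg\subset U$.
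\end{proof}

We also record what polystability says about the simplest filtrations.

\begin{lemma}\label{lem_basic}
Let $(H,W,U)$ be polystable.
\begin{enumerate}
\item[(a)] If $\hg\supset W$ is a subalgebra, then $\tr(\ad H|_{\sg/\hg})\leq0$. In case of equality, $\hg$ has a complementary abelian ideal contained in $U$.
\item[(b)] If $I\subset U$ is an abelian ideal, then $\tr(\ad H|_I)\geq0$. In case of equality, $I$ has a complementary subalgebra containing $W$.
\item[(c)] $W+\ngo=\sg$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $F_A$ with $A=0$ on $\hg$ and $A=-\Id$ on a complement. For (b), take $A=\Id$ on $I$ and $A=0$ on a complement. For (c), apply (a) to $\hg=W+\ngo$ and recall that abelian ideals lie in $\ngo$.
\end{proof}

\section{A counterexample}\label{sec_counter}

In this section we prove Theorem \ref{thm_counter}. We start from a metric whose Ricci tensor has a large kernel, and show that a second order deformation makes the whole kernel positive.

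\subsection*{The initial metric}
Let $L$ be a large integer, and put
\[
 N=L^2,\qquad t=L+4,\qquad \varepsilon=1/t,\qquad \lambda=2+it,\qquad a=\sqrt{2t/(2+\varepsilon^2)}.
\]
Choose a diagonal matrix $S$ on $V=\RR^N$ with distinct entries, $\tr S=L$ and $\tr S^2\leq2$. Every symmetric matrix with zero diagonal has the form $[S',S]$ with $S'$ skew-symmetric. Taking all its other entries equal to a large negative number, we obtain $S'$ such that $[S',S]-tS$ has signature $(1,0,N-1)$.

Let $\hg=\RR Y_0\oplus\big(\RR T\ltimes(\CC\oplus V)\big)$. Here $Y_0$ is central, $\CC\oplus V$ is abelian, and $\ad T$ is multiplication by $\lambda$ on $\CC$ and equals $S+S'$ on $V$. For real $\omega\neq0$, define a representation $\pi$ of $\hg$ on $Q=\CC^2$ by $\pi(V)=0$ and
\[
 \pi(T)=\begin{pmatrix}-1&0\\0&\lambda-1\end{pmatrix},\qquad
 \pi(Y_0)=i\omega\Id,\qquad
 \pi(X)=\begin{pmatrix}0&0\\aX&0\end{pmatrix}\quad(X\in\CC).
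\]
Put $K=Q^7$ and $\sg=\hg\ltimes K$. Let $X_1=1$ and $X_2=i$ be the basis of $\CC$, and $Y:=Y_0+\varepsilon X_1$. We declare $T,Y,X_1,X_2$ and the standard real bases of $V$ and $K$ to be orthonormal. Then $H=tT$.

By \eqref{eqn_Ric}, \eqref{eqn_top} and \eqref{eqn_ker}, $\Ric$ is independent of $\omega$ and block diagonal, with blocks $\RR T$, $V$, $K$ and $\CC\oplus\RR Y$. The number $\Ric(T,T)$ is negative and stays bounded as $L\to\infty$. Moreover,
\[
 \Ric|_V=[S',S]-tS,\qquad \Ric|_K=\big(\unm(2+\varepsilon^2)a^2-t\big)\diag(-1,1)=0 .
\]
For $v=X+\varepsilon^{-1}yY$, with $X=x_1+ix_2$ and $y\in\RR$, we have $[T,v]=\lambda(X+y)$ and
\begin{equation}\label{eqn_block}
\begin{aligned}
 \Ric(v,v)&=\unm|\lambda|^2\big(|X|^2-|X+y|^2\big)+\unm\varepsilon^2(\Rea\bar\lambda X)^2\\
 &\qquad-t\big(2|X|^2+y\Rea\bar\lambda X\big)-7a^2|X+y|^2\\
 &=-t^2y\big(\unm y+x_1+x_2\big)+O(t)\big(|X|^2+y^2\big).
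\end{aligned}
\end{equation}
For large $L$ this form is negative definite on $\CC$ and takes positive values. So $R_\hg:=\Ric|_\hg$ is non-degenerate and has exactly four negative eigenvalues.

\subsection*{A seven-dimensional negative subspace}
Let $d$ be the differential of the $Q$-valued forms on $\hg$, so that $(de)(X)=\pi(X)e$ and
\[
 (d\varphi)(X,X')=\pi(X)\varphi(X')-\pi(X')\varphi(X)-\varphi([X,X']).
\]
Let $d_\tau$ be the differential for the representation $\pi+\tau\Id$. Using the orthonormal basis $\{e_r\}$ of $\hg$, we extend $R_\hg$ to a Hermitian form on $\Hom(\hg,Q)\simeq\hg\otimes Q$. This form has eight negative eigenvalues.

Take $\omega=at$, $e=(1,i-1)$ and $\psi=d_\tau e$. Then $\psi(V)=0$, $|\psi(T)|=O(t)$ and
\[
 \psi(X_1)=(0,a),\qquad\psi(X_2)=(0,ia),\qquad\varepsilon\psi(Y)=a(i,-1-i)+(0,\varepsilon^2a).
\]
By \eqref{eqn_block}, $R_\hg(\psi,\psi)=\unm t^2a^2+O(t^2)$. Since $a^2\sim t$, we can fix $L$ so that this is positive. The two-dimensional space $\Psi:=d_\tau Q$ then contains a positive vector. Hence its $R_\hg$-orthogonal complement contains a negative definite subspace of dimension seven, with basis $\chi_1,\dots,\chi_7$. The same holds for all nearby $\omega$.

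As $d_\tau^2=0$, the operator $d_\tau^*d$ maps $\Hom(\hg,Q)$ into $\Psi^\perp$. Here
\[
 (d_\tau^*\Omega)(X)=\sum_r\pi(e_r)^*\Omega(e_r,X)+\Omega(H,X)-\unm\sum_{r,r'}\la[e_r,e_{r'}],X\ra\,\Omega(e_r,e_{r'}).
\]
The compression of $d_\tau^*d$ to the codimension two subspace $\{\varphi:\varphi(Y)=0\}$ is a polynomial in $\omega$ with leading term $\omega^2\Id$. After changing $\omega$ slightly, it is invertible, and then $d_\tau^*d$ maps onto $\Psi^\perp$. Since $R_\hg\chi_l\in\Psi^\perp$, there is $\varphi:\hg\to K$ such that $\Omega:=d\varphi$ satisfies
\[
 J:=-\unm d_\tau^*\Omega=(R_\hg\chi_1,\dots,R_\hg\chi_7)\in\Hom(\hg,K).
\]

\subsection*{The deformation}
Let $\mu_s$ be obtained from the bracket $\mu$ of $\sg$ by adding $s\Omega$ on $\hg\times\hg$. It is isomorphic to $\mu$, because $\Omega$ is exact. By \eqref{eqn_Ric}, its Ricci tensor on $\hg\oplus K$ is
\[
 \begin{pmatrix}R_\hg+O(s^2)&sJ^t\\ sJ&s^2P\end{pmatrix},\qquad
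 P(u,u)=\tfrac14\sum_{r,r'}\la\Omega(e_r,e_{r'}),u\ra^2\geq0 .
\]
Put $\Theta:=P-JR_\hg^{-1}J^t$. A symmetric endomorphism $E$ of $K$ commuting with $\hg$ is complex linear, and has the form $\Id_Q\otimes E_0$ with $E_0$ Hermitian. By the choice of the $\chi_l$, every such non-zero $E\geq0$ satisfies $\tr E\Theta>0$.

Let $A$ be a symmetric endomorphism of $K$, extended by zero. We use the action $h\cdot\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot)$, and let $\ell(A)$ be the derivative at $s=0$ of $\Ric|_K$ along $e^{-sA}\cdot\mu$. By \eqref{eqn_Ric} and \eqref{eqn_mm},
\[
 \tr\ell(A)A=-\sum_{i<j,\,k}(d_{ij}^k\mu_{ij}^k)^2 .
\]
So any symmetric $E$ orthogonal to the image of $\ell$ commutes with $\hg$. It follows that $\Theta+\ell(A)>0$ for some $A$. Indeed, otherwise a separating hyperplane would give a non-zero $E\geq0$, orthogonal to the image of $\ell$, with $\tr E\Theta\leq0$.

In the Ricci tensor of $e^{-s^2A}\cdot\mu_s$, the Schur complement of the block $\hg$ is $s^2(\Theta+\ell(A))+O(s^3)$. For small $s\neq0$ the signature is therefore $(4,0,n-4)$.

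\begin{proof}[Proof of Theorem \ref{thm_counter}]
A non-degenerate signature persists under small changes of the bracket. Let $\Delta$ be the traceless derivation of $\ngo=\CC\oplus V\oplus K$ which is $2$ on $\CC$, $-4/N$ on $V$ and $\diag(-1,1)$ on each $Q$. For small $\delta,\eta>0$, we add $\delta\Id$ to $\pi(T)$ and $\eta\Delta$ to $\ad Y_0|_\ngo$. The resulting algebra, again called $\sg$, has $(4,0,n-4)$ as a Ricci signature. It is of real type, since the real parts of the two roots on $Q$ are linearly independent. Every admissible $H$ has a positive $T$-component, so $\pi(H)$ has positive real trace.

Suppose that $(H,W,U)$ is polystable with $\dim W=4$. The maps
\[
 \psi(X+u)=\pi(X)e+\sum_{l=1}^7\xi_lu_l,\qquad X\in\hg,\quad u=(u_l)\in K,
\]
with $(e,\xi)\in\CC^2\oplus\CC^7$, are $Q$-valued cocycles of $\sg$. The condition $\psi(W)=0$ consists of eight complex equations, so it has a solution $(e,\xi)\neq0$. By Lemma \ref{lem_basic}(c), $W$ meets $T+\ngo$, whose elements act invertibly on $Q$. Thus $\xi\neq0$ and $\psi$ is surjective. Its kernel is a subalgebra containing $W$, and $\psi([H,\cdot])=\pi(H)\psi$. So $\ad H$ has positive trace on $\sg/\ker\psi$, contrary to Lemma \ref{lem_basic}(a).

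Finally, multiply the elliptic parts in the Jordan decompositions of $\ad T|_\ngo$ and $\ad Y_0|_\ngo$ by a small positive number. The previous paragraph still applies, and now $B$ is positive definite on $\sg/\ngo$. Proposition \ref{prop_nec} with $G=B$ shows that no metric has $s^-=4$.
\end{proof}

\section{Estimates for a polystable triple}\label{sec_est}

We return to one of the settings (I)--(III) and fix a polystable triple $(H,W,U)$. The failure of a filtration to be adapted is measured by
\[
 \nu(F):=\min\{t\geq0 : W\subset F^{-t},\ F^{>t}\subset U\}.
\]

\begin{lemma}\label{lem_penalty}
There is $\kappa_0\geq0$ such that $w_H(F)+\kappa_0\nu(F)\geq0$ for all filtrations with $H\in F^0$.
\end{lemma}

\begin{proof}
Choose a basis $\{e_i\}$ compatible with $F$ which puts $\ad H$ in real Jordan form on each $F^t/F^{>t}$. Let $\{e^i\}$ be the dual basis. The diagonal entries $h_i$ of $\ad H$ are real parts of its eigenvalues. Consider the cone of those $x\in\RR^n$ with $x_k\geq x_i+x_j$ whenever $\mu_{ij}^k\neq0$, and $x_i\geq0$ whenever $e^i(H)\neq0$. For $x$ in this cone, $F_x:=F_{\diag(x)}$ is a filtration with $H\in F_x^0$, and $F$ is one of these. We have
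\[
 w_H(F_x)=\sum_ih_ix_i,\qquad \nu(F_x)=\max\{0,\ -x_i\ (i\in I),\ x_j\ (j\in J)\},
\]
where $I=\{i:e^i|_W\neq0\}$ and $J=\{j:e_j\notin U\}$.

The linear form $\sum h_ix_i$ is non-negative on the subcone $\nu=0$. By Farkas' lemma, it is a non-negative combination of the forms defining the cone, the forms $x_i$ with $i\in I$, and the forms $-x_j$ with $j\in J$. This gives a constant that works on the whole cone. As $F$ varies, there are only finitely many possibilities for the cone, $(h_i)$, $I$ and $J$.
\end{proof}

Fix $\kappa>\kappa_0$. Let $\dg$ be the Lie algebra of derivations $D$ with $DW=0$ and $D\sg\subset U$. Let $\tg\subset\dg$ be maximal among the abelian subspaces consisting of $\RR$-diagonalisable elements, and let $\sg=\bigoplus\sg_\chi$ be its weight decomposition. Then $W\subset\sg_0$, and $\sg_\chi\subset U\cap\ngo$ for $\chi\neq0$. For $D\in\tg$ both $F_D$ and $F_{-D}$ are adapted, so
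\begin{equation}\label{eqn_torus}
 \tr(D\ad H)=0,\qquad D\in\tg .
\end{equation}

By Lemma \ref{lem_basic}(c), $\ug$ has a complement $\ag$ with $H\in\ag\subset W$. Since $H$ is admissible, we can choose a background scalar product for which $\ag\perp\ug$, the spaces $\sg_\chi$ are mutually orthogonal, and $H$ is the mean curvature vector. Let $\pg$ be the space of symmetric endomorphisms which vanish on $\ag$, commute with $\tg$, and are orthogonal to $\tg$.

\begin{lemma}\label{lem_strict}
If $0\neq A\in\pg$ and $F=F_A$ is a filtration, then $w_H(F)+\kappa\nu(F)>0$.
\end{lemma}

\begin{proof}
Otherwise $\nu(F)=w_H(F)=0$ by Lemma \ref{lem_penalty}. So $F=F_D$ with $D\in\dg$, and $D-A$ maps each $F^t$ into $F^{>t}$. The space of endomorphisms with this property is $\ad\tg$-invariant, and so is $\dg$. Hence the component $D_0$ of $D$ commuting with $\tg$ lies in $\dg$, and $D_0-A$ maps each $F^t$ into $F^{>t}$. It follows that $D_0$ is $\RR$-diagonalisable with $F_{D_0}=F$. By maximality $D_0\in\tg$, so $D_0$ is symmetric. A symmetric endomorphism is determined by its filtration. Therefore $A=D_0\in\tg\cap\pg=0$, a contradiction.
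\end{proof}

\begin{lemma}\label{lem_bound}
There is a constant $c$ such that $|\mu|^2\leq c\,(1+|R^\theta|)$ for all $\theta\in[0,1]$ and all scalar products which make $\ag\perp\ug$ and agree with the background one on $\ag$.
\end{lemma}

\begin{proof}
All these scalar products have mean curvature vector $H$. Fix a complete flag of ideals $\sg_\CC=I_1\supset\dots\supset I_{n+1}=0$ with $I_{r+1}=\ngo_\CC$, and let $\lambda_j$ be the root on $I_j/I_{j+1}$. Take a unitary basis with $e_j\in I_j$. If $i<j$ and $\mu_{ij}^k\neq0$, then $k\geq j$ and $k>r$. Moreover $\mu_{ij}^j=\lambda_j(e_i)$, which vanishes for $i>r$.

Apply \eqref{eqn_mm} with $a_j=0$ for $j\leq r$ and $a_j=2^j$ for $j>r$. The terms with $k=j$ vanish, and the remaining non-zero terms have $d_{ij}^k\geq2$. Since $C\geq0$ and $G$ vanishes on $\ngo$, we get
\[
 \sum_{i<j<k}|\mu_{ij}^k|^2\leq\tr MA\leq\tr R^\theta A+\sum_ja_j\Rea\lambda_j(H).
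\]

It remains to bound the trace of the form $\Lambda(X,X):=\sum_j|\lambda_j(X)|^2$. This form vanishes on $\ngo$, and its trace over $\ag$ is fixed. That settles (II) and (III). In setting (I), for $X\in\ug\cap\ngo^\perp$ formula \eqref{eqn_top} gives
\[
 R^\theta(X,X)\leq\max_{Y\in\ag}R(X+Y,X+Y)\leq-\unm\min_{Y\in\ag}G(X+Y,X+Y).
\]
The last minimum is a positive definite form on $\ug/\ngo$ which does not depend on the scalar product. So it dominates a fixed positive multiple of $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

The theorem will follow from the converse of Proposition \ref{prop_nec}.

\begin{proposition}\label{prop_suff}
In each of the settings (I)--(III), every polystable triple is the triple of a scalar product.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec_est}. For $A\in\pg$ put $\mu_A:=e^{-A}\cdot\mu$ and $G_A:=G(e^A\cdot,e^A\cdot)$. Let $R_A^\theta$ be the operator $R^\theta$ for $\mu_A$, $G_A$ and the background scalar product. These data are isomorphic to $\mu$, $G$ and $\la e^{-A}\cdot,e^{-A}\cdot\ra$. Their mean curvature vector is $H$, and $\ad_{\mu_A}H=e^{-A}(\ad H)e^A$.

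Choose bases $\{v_i\}$ of $W\cap\ug$ and $\{f_j\}$ of $U^\perp$. Both lie in $\ug\cap\sg_0$. Define
\begin{gather*}
 Z(A):=\kappa\,\frac{\sum_i(e^{-A}v_i)(e^{-A}v_i)^t-\sum_j(e^Af_j)(e^Af_j)^t}{q(A)},\\
 q(A):=1+\sum_i|e^{-A}v_i|^2+\sum_j|e^Af_j|^2,\qquad \Phi_\theta(A):=R_A^\theta+Z(A).
\end{gather*}
The vectors $e^{-A}v_i$ are orthogonal to the vectors $e^Af_j$. So if $\Phi_1(A)=0$, the negative and positive eigenspaces of $R_A^1$ sum to $e^{-A}(W\cap\ug)$ and $(e^{-A}U)^\perp$, respectively. Then $(H,W,U)$ is the triple of $\la e^{-A}\cdot,e^{-A}\cdot\ra$. We find such a zero in three steps.

\emph{Step 1: $\Phi_\theta$ maps $\pg$ to $\pg$.} The elements of $\tg$ are symmetric derivations of $\mu_A$. By \eqref{eqn_Ric}, the operators $M$ and $\sym(\ad H)$ of $\mu_A$ preserve each $\sg_\chi$. For $\chi\neq0$, the operators $G_A$ and $Z(A)$ vanish on $\sg_\chi$, and so does $C$ because $\ag\subset\sg_0$. Hence $\Phi_\theta(A)$ commutes with $\tg$. It is orthogonal to $\tg$ by \eqref{eqn_mm} and \eqref{eqn_torus}.

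\emph{Step 2: $\Phi_0$ points inwards on all large spheres.} Let $A\in\pg$ be a unit vector. The function $\log q(tA)$ is convex in $t$, with asymptotic slope $2\nu(F_A)$. Therefore
\begin{equation}\label{eqn_Z}
 \la Z(tA),A\ra=-\frac\kappa2\,\frac{d}{dt}\log q(tA)\ \searrow\ -\kappa\nu(F_A)\qquad(t\to\infty).
\end{equation}
By \eqref{eqn_Ric} and \eqref{eqn_mm},
\[
 \la R^0_{tA},A\ra=\unm\sum_{i<j,\,k}d_{ij}^k\,e^{-2td_{ij}^k}(\mu_{ij}^k)^2-\unm\sum_ia_ie^{2ta_i}G(e_i,e_i)-\tr(A\ad H).
\]
This is also non-increasing in $t$, since $G\geq0$ on $\ug$. It tends to $-w_H(F_A)$ if $F_A$ is a filtration, and to $-\infty$ otherwise. By Lemma \ref{lem_strict}, $\la\Phi_0(tA),A\ra<0$ for large $t$. By monotonicity and the compactness of the unit sphere, this holds uniformly in $A$.

\emph{Step 3: the zeroes of $\Phi_\theta$ are bounded, uniformly in $\theta$.} Suppose that $\Phi_{\theta_l}(t_lA_l)=0$ with $|A_l|=1$ and $t_l\to\infty$. Since $|Z|\leq\kappa$, the brackets $\mu_l:=\mu_{t_lA_l}$ are bounded by Lemma \ref{lem_bound}. We may assume that $\theta_l\to\theta$, $A_l\to A$ and $\mu_l\to\bar\mu$, and that orthonormal eigenbases of the $A_l$ converge to one of $A$.

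The bracket $\bar\mu$ is solvable and has mean curvature vector $H$. We check that it belongs to the same setting as $\mu$. In (II) and (III), the ideal $\ug$ remains abelian or nilpotent, respectively, and the spectra of the operators $\ad Y$, $Y\in\ag$, are unchanged. In (I) we have $c^{-1}\Lambda\leq G\leq c\Lambda$ for some $c>0$, with $\Lambda$ as in the proof of Lemma \ref{lem_bound}. The form $\Lambda$ depends continuously on the bracket. So a subsequence of $G_{t_lA_l}$ converges to a semi-definite form whose radical is the nilradical of $\bar\mu$. In all cases, $R^{\theta_l}_{t_lA_l}$ converges to the operator $\bar R^\theta$ of the limit.

In the eigenbasis of $A_l$, the structure constants of $\mu_l$ are those of $\mu$ multiplied by $\exp(-t_ld_{ij}^k(A_l))$. Both families of constants are bounded. Hence $\mu_{ij}^k=0$ if $d_{ij}^k(A)<0$, and $\bar\mu_{ij}^k=0$ if $d_{ij}^k(A)>0$. That is, $F_A$ is a filtration for $\mu$, and $F_{-A}$ is a filtration for $\bar\mu$.

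Likewise, the components of $e^{-t_lA_l}v_i$ along eigenvectors with positive limiting eigenvalue tend to zero. Since $\bar R^\theta=-\lim Z(t_lA_l)$, it follows that $\bar R^\theta\geq0$ on $(F_{-A}^0)^\perp$. Lemma \ref{lem_key}, applied to $\bar\mu$ and $-A$, gives
\[
 \la\bar R^\theta,A\ra\leq-\tr(A\ad_{\bar\mu}H)=-\lim_l\tr(A_l\ad H)=-w_H(F_A).
\]
On the other hand, by \eqref{eqn_Z}, for every fixed $t$ we have
\[
 \la\bar R^\theta,A\ra=-\lim_l\la Z(t_lA_l),A_l\ra\geq-\la Z(tA),A\ra .
\]
Letting $t\to\infty$ we obtain $w_H(F_A)+\kappa\nu(F_A)\leq0$, contrary to Lemma \ref{lem_strict}.

If $\pg=0$, Step 1 already gives $\Phi_1(0)=0$. Otherwise, Steps 2 and 3 show that on a large sphere in $\pg$ the map $\Phi_1$ is homotopic to $-\Id$ through maps without zeroes. Its Brouwer degree is thus $\pm1$, and it has a zero.
\end{proof}

Even for nilpotent groups this refines \cite{AL20}. There $R^1=\Ric$, so the two propositions determine which flags occur as the negative and non-positive spectral subspaces of the Ricci operator.

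\begin{proof}[Proof of Theorem \ref{thm_main}]
By Propositions \ref{prop_nec} and \ref{prop_suff}, in each setting the signatures of $R$ form exactly the set $\PS(\sg)$. In the three cases of (a) we can take $G=B$, and then $R=\Ric$.

For (b), diagonalise $B$ on $\sg/\ngo$ and replace its non-positive entries by $1$. This gives a form $G$ as in (I) such that $G-B$ is positive semi-definite of rank $\iota$. For every scalar product we have $\Ric=R+\unm(G-B)$. So the signatures of $\Ric$ and $R$ satisfy the stated inequalities.
\end{proof}

\section{Explicit formulae}\label{sec_explicit}

We shall use the identity
\begin{equation}\label{eqn_int}
 w_H(F)=\int_0^\infty\tr(\ad H|_{F^t})\,dt-\int_{-\infty}^0\tr(\ad H|_{\sg/F^t})\,dt .
\end{equation}
Note also that $Z_\lambda$ lies in the centre of $\ngo_\CC$, and that $C_\lambda$ annihilates $Z_{\lambda'}$ for $\lambda'\neq\lambda$. Corollary \ref{cor_formula} follows from Theorem \ref{thm_main} and the next two lemmas, which hold for every solvable $\sg$.

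\begin{lemma}
The type of a polystable triple $(H,W,U)$ lies in $\Sigma(H)$.
\end{lemma}

\begin{proof}
Put $C_\lambda':=\{f\in C_\lambda:f(W)=0\}$ and $Z_\lambda':=Z_\lambda\cap U_\CC$. Then $\dim W\geq c_\lambda-\dim C_\lambda'$ and $\dim\sg/U\geq z_\lambda-\dim Z_\lambda'$.

Let $0\neq f\in C'_\lambda$. Then $\hg:=\sg\cap\ker f$ is a subalgebra containing $W$. The map $f$ identifies $\sg/\hg$ with a real subspace of $\CC$ on which $X\in\hg$ acts by $\lambda(X)$. By Lemma \ref{lem_basic}(a), $\Rea\lambda(H)\leq0$. In case of equality, the complementary ideal lies in $Z_\lambda'+Z_{\bar\lambda}'$, so $f$ does not vanish on $Z_\lambda'$.

Let $0\neq v\in Z'_\lambda$. Its real and imaginary parts span an abelian ideal $I\subset U$. By Lemma \ref{lem_basic}(b), $\Rea\lambda(H)\geq0$. In case of equality, $I$ has a complementary subalgebra $\hg\supset W$. A functional which vanishes on $\hg$, and also on $\bar v$ if $\lambda$ is not real, lies in $C_\lambda'$. So some element of $C_\lambda'$ does not vanish on $v$.

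Thus for $\Rea\lambda(H)=0$ the spaces $C'_\lambda$ and $Z'_\lambda$ are perfectly paired, and we let $k_\lambda$ be their dimension. The pairing also shows that the direct sum of these spaces $Z'_\lambda$ meets $W_\CC$ trivially. Hence $\dim U/W\geq\sum k_\lambda$.
\end{proof}

\begin{lemma}
Let $H$ be admissible. If $[\sg,\sg]$ is abelian, or if $\Rea\lambda(H)\geq0$ for all roots $\lambda$, then $\Sigma(H)\subset\PS(\sg)$.
\end{lemma}

\begin{proof}
Let $(s^-,s^0,s^+)\in\Sigma(H)$. Choose perfectly paired subspaces of $Z_\lambda$ and $C_\lambda$ of dimension $k_\lambda$, compatibly with conjugation. The former span the complexification of an abelian ideal $Q$, which is a semisimple $\sg$-module and commutes with $\ngo$. The common kernel of the latter in $\sg$ is a subalgebra $\sg'$, and $\sg=\sg'\ltimes Q$. The analogue $C_\lambda(\sg')$ of $C_\lambda$ has dimension $c_\lambda-k_\lambda$, and $Z_\lambda\cap\sg'_\CC$ has dimension $z_\lambda-k_\lambda$. So a generic flag $W\subset U'\subset\sg'$ with $\dim W=s^-$ and $\dim\sg'/U'=s^+$ has two properties:
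\begin{enumerate}
\item if $\Rea\lambda(H)\geq0$, no non-zero element of $C_\lambda(\sg')$ vanishes on $W$;
\item if $\Rea\lambda(H)\leq0$, then $Z_\lambda\cap U'_\CC=0$.
\end{enumerate}
Put $U:=U'\oplus Q$ and $\mg:=[\sg',\sg']$. By (1) with $\lambda=0$, we have $W+\mg=\sg'$. Changing $H$ modulo $\ngo$, we may assume that $H\in W$. We show that $(H,W,U)$ is polystable. Let $F$ be adapted, and put $\hg:=F^0\cap\sg'$.

First, all eigenvalues of $\ad H$ on $\sg'/\hg$ have negative real part. To see this, note that $\sg'/(\hg+[\mg,\mg])$ is a quotient module of $\mg/[\mg,\mg]$, on which $\sg'$ acts by commuting operators. Each of their joint eigenvalues $\lambda$ gives a non-zero element of $C_\lambda(\sg')$ vanishing on $\hg$. So $\Rea\lambda(H)<0$ by (1). This proves the claim if $\mg$ is abelian. Under the other hypothesis it shows that $\hg+[\mg,\mg]=\sg'$, and then $\hg=\sg'$ because $\mg$ is nilpotent.

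Second, $\ad H$ has no eigenvalue with negative real part on $F^{>0}$. Only the case of abelian $[\sg,\sg]$ needs an argument. Then $F^{>0}\cap[\sg,\sg]$ is an ideal, since $\sg=\hg+\mg+Q$. Its projection to $\sg'$ along $Q$ is an ideal contained in $U'$, on which $\sg$ acts by commuting operators. By (2), $\Rea\lambda(H)>0$ for all their joint eigenvalues. The other eigenvalues on $F^{>0}$ come from $Q$ or from $\sg/[\sg,\sg]$, and have real part zero.

By \eqref{eqn_int}, these two facts give $w_H(F)\geq0$. Suppose that equality holds. Then $\sg'\subset F^0$, so $F^{>0}$ is an ideal, and all eigenvalues of $\ad H$ on it have real part zero. By Lie's theorem and (2), its projection to $\sg'$ vanishes. Thus $F$ is determined by the submodules $F^t\cap Q$. As $Q$ is semisimple, $F=F_D$ for a derivation $D$ with $D\sg'=0$ and $DQ\subset Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_trace}]
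We use the following result of Lauret \cite[Theorem 3.1]{Lau11}. On a non-zero nilpotent Lie algebra $I$ with a scalar product, there are a positive definite symmetric endomorphism $A$ and a number $c>0$ such that
\[
 \tr\Ric_IA\geq0,\qquad\la[A,D],D\ra\geq0,\qquad\tr AD=c\tr D
\]
for all derivations $D$ of $I$. In his notation $A=\beta+\|\beta\|^2\Id$. For abelian $I$ we take $A=\Id$.

Let $I\neq0$ be a nilpotent ideal of $\sg$ on which $\Ric$ is negative definite, and extend $A$ by zero. Let $\{X_r\}$ be an orthonormal basis of $I^\perp$ and $D_r:=\ad X_r|_I$. Then
\[
 \tr MA=\tr\Ric_IA+\unm\sum_r\la[A,D_r],D_r\ra+\tfrac14\sum_{r,s}\la A[X_r,X_s],[X_r,X_s]\ra\geq0 .
\]
So $0>\tr\Ric A\geq-c\tr(\ad H|_I)$. Taking for $U$ the sum of the negative eigenspaces of $\Ric$, we get $s^-\leq p_\sg$.

Now let $s^-\geq d_\sg$ and $s^-+s^0\leq p_\sg$, and fix $H$ as in the definition of $p_\sg$. The trace condition on $U$ passes to subspaces. It is open, because the nilpotent ideals of a given dimension with $\tr(\ad H|_I)\leq0$ form a compact set. The condition that $W$ generates $\sg$ is Zariski open, and it can be met in dimension $s^-$. So some flag $W\subset U$ of the required type satisfies both conditions. Changing $H$ modulo $\ngo$, we may assume that $H\in W$. An adapted filtration then has $F^0=\sg$, and each $F^t$ with $t>0$ is a nilpotent ideal in $U$. By \eqref{eqn_int}, its weight is positive unless $F^{>0}=0$. Hence the triple is polystable, and Theorem \ref{thm_main} applies.

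On a Heintze group we have $p_\sg=n$. Moreover, by Lemma \ref{lem_basic}(a), the subspace $W$ of any polystable triple generates $\sg$. So $s^-\geq d_\sg$ for every metric.
\end{proof}

\end{document}
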